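\documentclass[twoside,12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=2.6cm]{geometry}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]

\newcommand{\rit}{\mathbb{R}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cS}{\mathcal S}
\newcommand{\cR}{\mathcal R}
\newcommand{\cL}{\mathcal L}
\newcommand{\cJ}{\mathcal J}

\begin{document}

\title[Concave maximization for multi-stream flows]
{Concave maximization for the multi-stream Euler--Poisson system:
no duality gap on arbitrary time intervals}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section*{Abstract}
Brenier and Moyano proposed to solve the initial value problem for the multi-stream
pressure-less gravitational Euler--Poisson system by concave maximization. They stated
that there is no duality gap for ``weakly absorbing'' smooth solutions on short time
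intervals. We show that their dual problem does not see the initial velocity, so that
this statement needs a correction. Keeping their action, enlarging their Lagrangian and
imposing an arbitrary upper bound on the concentrations, we then prove that there is no
gap for any smooth, vacuum-free, potential data, any number of streams and any final
time. The dual value is finite exactly when the smooth solution exists up to the final
time and respects the bound, and near-maximizers recover its velocity at an explicit
rate. We also show that, with fixed data, this construction has in general no
incompressible limit, and we give another concave problem which recovers the analytic
solutions of the multi-stream Euler equations for short times.

\section*{Introduction}
The multi-stream pressure-less gravitational Euler--Poisson system (MEPS) is
\begin{gather}
\label{cont}\partial_t c+\nabla\cdot(cv)=0,\qquad c=c(t,x,a)\ge0,\quad v=v(t,x,a)\in\rit^d,\\
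\label{mom}\partial_t(cv)+\nabla\cdot(cv\otimes v)=cE,\\
\label{poisson}\epsilon\nabla\cdot E=1-\int_a c,\qquad E=E(t,x)\ \text{is a gradient}.
\end{gather}
Here $\epsilon>0$, $t\in[0,T]$ and $x\in D=(\rit/\mathbb Z)^d$. The label $a$ runs over a
compact metric space $\cA$, and $\int_a$ refers to a Borel probability measure $\mu$ of
full support. We write $Q=[0,T]\times D$ and $Q'=Q\times\cA$. The action and the energy are
\[
\cS=\int_{Q'}\frac{c|v|^2}2+\int_Q\frac{\epsilon|E|^2}2,\qquad
\mathcal E(t)=\int_{x,a}\frac{c|v|^2}2-\int_x\frac{\epsilon|E|^2}2,
\]
and smooth solutions conserve $\mathcal E$. For $\epsilon=0$ one finds the relaxed Euler
equations of \cite{B99}, whose initial value problem (IVP) is in general ill-posed in
Sobolev spaces \cite{HN,Bar}.

In \cite{B18}, Brenier suggested solving an IVP by minimizing a convex cost over its weak
solutions and passing to the dual problem, which is a concave maximization over test
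functions. He recovered in this way, for short times, the smooth solutions of the Euler
equations and of conservation laws with a convex entropy; see \cite{V22,ASZ} for
extensions. Vorotnikov \cite{V25,V26} reached large times for systems that conserve a
strictly convex entropy, by putting in the cost a time weight adapted to the solution.
The energy of the MEPS is not convex, so it cannot play the role of this entropy. The only
result we know for the MEPS is that of Brenier and Moyano \cite[Theorem 4.1]{BM}. Its cost
is $\cS$, and it asserts that there is no duality gap when the IVP has a smooth potential
solution with $c>0$ such that
\begin{equation}\label{hyp}
\nabla v+\nabla v^T<\frac{\Id}{T-t},\qquad
\Big\{\int_\cA v(t,x,a)\,\nu(da):\ \nu\ge0\Big\}=\rit^d\quad\forall (t,x)\in Q.
\end{equation}
The first condition limits $T$. The second one, ``weak absorption'', excludes all flows
with at most $d$ streams.

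Our aim is to remove both conditions. We must first repair the formulation: in Section
\ref{old} we show that the problem of \cite{BM} can have a gap even under \eqref{hyp}.
We keep the cost $\cS$ and make three changes. The field generated by each stream becomes
an unknown. The energy inequality becomes a constraint, so that the time weight is now a
\emph{dual variable} and need not be guessed. Finally we require $c\le M$, where $M$ is
arbitrary. The dual problem is computed in Theorem \ref{dual}. Our main result, Theorem
\ref{nogap}, says that it has no gap, \emph{whatever $T$ and $M$ are, and without assuming
that a solution exists on $[0,T]$}. It recovers the smooth solution on its whole interval
of existence, and it determines the blow-up time. It does not continue the solution beyond
that time.

The proof uses a modulated energy, in the tradition of \cite{B00,Ser}, which relies on
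the fact that $(\nabla\cdot F)F$ is a divergence when $F$ is a gradient. This is known to
give weak-strong uniqueness for a single stream \cite{CDGS}. Since different streams have
different velocities, we apply it to the field of each stream separately. Bounded densities
are also the setting of Loeper's uniqueness theorem for the Vlasov--Poisson system
\cite{Loe}. The other ingredient is a continuation criterion in terms of
$\|c\|_\infty$ alone.

In Section \ref{limit} we turn to the question, raised in \cite{BM}, of the limit
$\epsilon\downarrow0$. For fixed incompressible data with non-constant initial pressure,
the lifespan of the MEPS is $\sqrt\epsilon\,(|\log\epsilon|+O(1))$, so this limit fails
(Theorem \ref{jeans}). With another cost, we treat $\epsilon=0$ directly for analytic
solutions and short times, and we show that both restrictions are necessary for that cost
(Theorem \ref{euler}). Whether some concave problem recovers every smooth solution at
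$\epsilon=0$ is left open.

\subsubsection*{Conventions}
A function is \emph{smooth} if all its $(t,x)$-derivatives are continuous in $(t,x,a)$.
Matrices carry the operator norm, and $\Pi=\nabla\Delta^{-1}\nabla\cdot$ is the orthogonal
projection on gradients. The initial data always satisfy
\begin{equation}\label{data}
c_0,\ v_0\ \text{are smooth},\qquad c_0>0,\qquad\int_{x,a}c_0=1,\qquad
\nabla v_0\ \text{is symmetric},
\end{equation}
and we set
\[
m(a)=\int_x c_0,\qquad BT(\theta,A)=-\int_{x,a}c_0\big(\theta(0)+v_0\cdot A(0)\big).
\]

\section{The saddle-point problem of Brenier and Moyano}\label{old}
Written in terms of $v$ rather than $q=cv$, the Lagrangian of \cite{BM} is
\begin{multline*}
L_{BM}=\cS+BT(\theta,A)+\int_Q(\psi+\epsilon E\cdot\nabla\psi)\\
-\int_{Q'}c\,\big(\partial_t\theta+\psi+v\cdot(\nabla\theta+\partial_tA)
+v\otimes v:\nabla A+A\cdot E\big),
\end{multline*}
where $\psi=\psi(t,x)$ and the test functions $\theta,A$ vanish at $t=T$. The primal value
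$I_{BM}$ is the infimum over $(c\ge0,v,E)$ of the supremum over $(\theta,A,\psi)$. The dual
value $J_{BM}$ is obtained in the reverse order.

\begin{Proposition}\label{gap}
The value $J_{BM}$ does not depend on $v_0$, and it is zero if $\int_ac_0\equiv1$.
For $d=1$ there is a smooth potential solution with $c>0$ which satisfies \eqref{hyp} and
for which $I_{BM}>J_{BM}$.
\end{Proposition}

\begin{proof}
If $A\not\equiv0$, choose $z\in\rit^d$ and a smooth $\gamma>0$ with
$\int_{Q'}\gamma A\cdot z>0$. At $(c,v,E)=(n^2\gamma,0,nz)$ we have
$L_{BM}=-n^3\int_{Q'}\gamma A\cdot z+O(n^2)\to-\infty$. So only $A=0$ matters in the dual
problem, and $v_0$ disappears from it. If $A=0$ and $\int_ac_0\equiv1$, then $L_{BM}=0$ at
$(c_0,0,0)$, whence $J_{BM}\le0$. Zero test functions give $J_{BM}\ge0$.

Now take $d=1$, four labels $a=0,1,2,3$ of equal weight, $c_0=1$ and
$v_0=\cos(2\pi x+a\pi/2)$. At each $x$, one velocity is $\ge1/\sqrt2$ and another is
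$\le-1/\sqrt2$, so the smooth solution satisfies \eqref{hyp} for small $T$. If the supremum
of $L_{BM}$ at $(c,v,E)$ is finite, then it equals $\cS$, equation \eqref{mom} holds weakly
with its initial datum, and $\epsilon\partial_xE=1-\int_ac$. The last equation gives
$\int_{x,a}c=1$ and $\int_{x,a}c|E|=\int_x|E|$. Testing \eqref{mom} with $(T-t)v_0$, we get
\[
\frac T2\le C\int_{Q'}c\,(|v|+|v|^2+|E|)\le C'(\sqrt{\cS}+\cS).
\]
Therefore $I_{BM}>0=J_{BM}$.
\end{proof}

\begin{rem}
The discrepancy comes from the minimization in $c$ of a term $\int c(\eta-A\cdot E)$ in
\cite[Section 3]{BM}. There, $A\cdot E\le\eta$ is kept as a constraint on $E$. But $E$ is
minimized too, and the fields that violate this inequality give $-\infty$. One could instead
take the formula of \cite[Theorem 3.1]{BM} as a definition. It requires $\eta\ge0$, while
the proposed maximizer has $\eta=(t-T)v\cdot E$, evaluated on the solution. Under weak
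absorption this is admissible only if $E\equiv0$.
\end{rem}

\section{A new saddle-point formulation of the IVP}
Fix $M>0$. We call \emph{field} a measurable triple $u=(c,v,F)$ on $Q'$ such that
\[
0\le c\le M,\qquad \int_{Q'}\big(c|v|^2+|F|^2\big)<\infty,
\]
the values of $v$ on $\{c=0\}$ being irrelevant. We always write $E=\int_aF$. The vector
$F(t,x,a)$ stands for the gravitational field of the stream $a$, and \eqref{poisson} is
replaced by
\begin{equation}\label{partial}
\epsilon\nabla\cdot F=m-c,\qquad F\ \text{is a gradient}.
\end{equation}
Let $F_0$ solve \eqref{partial} for $c=c_0$, and set
\[
H_0=\frac12\int_{x,a}\big(c_0|v_0|^2+\epsilon|F_0|^2\big),\qquad
\Sigma(F)=F\otimes F-\frac{|F|^2}2\Id.
\]
A field is an \emph{admissible solution} if it solves \eqref{cont}, \eqref{mom} and
\eqref{partial} weakly, with data $(c_0,v_0)$, and $\mathcal E(t)\le\mathcal E(0)$ for a.e.\ $t$.

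A \emph{multiplier} is a family $\Lambda=(\theta,A,\psi,B,W)$ of smooth functions, where
$\theta,\psi$ (scalars) and $A,B$ (vectors) depend on $(t,x,a)$, $W$ depends on $t$ only, and
\[
\theta(T)=0,\quad A(T)=0,\quad W(T)=0,\quad W'\le0,\quad \nabla\cdot B=\Delta\psi.
\]
Multipliers form a convex cone. Our Lagrangian is $\cL(u;\Lambda)=\cS(u)+\cR(u;\Lambda)$, where
\begin{align*}
\cR={}&BT(\theta,A)-\int_{Q'}c\,(\partial_t\theta+v\cdot\nabla\theta)
+\int_{Q'}\big((m-c)\psi+\epsilon F\cdot B\big)\\
&-\int_{Q'}\Big(cv\cdot\partial_tA+\big(cv\otimes v-\epsilon\Sigma(F)\big):\nabla A
+\big(c(E+F)-mF\big)\cdot A\Big)\\
&-W(0)H_0-\int_{Q'}\Big(W'\,\frac{c|v|^2+\epsilon|F|^2}2+W\,cv\cdot(E+F)\Big).
\end{align*}
Note that $\cR$ is linear in $\Lambda$ and contains no derivative of $u$.

Let us identify the constraints. The terms in $\theta$ express \eqref{cont}. The terms in
$(\psi,B)$ express \eqref{partial}, as one sees by taking $B=\nabla\psi$, and then $\psi=0$
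with $B$ divergence-free. Under \eqref{partial}, $F$ is an $H^1$ gradient for a.e.\ $(t,a)$,
so that $\epsilon\nabla\cdot\Sigma(F)=(m-c)F$. The terms in $A$ then express \eqref{mom}.
Next, \eqref{cont} and \eqref{partial} give $\epsilon\partial_tF=\Pi(cv)\in L^2(Q')$ and
$F(0)=F_0$, whence
\[
\int_{x,a}cv\cdot(E+F)=\frac d{dt}\int_{x,a}\frac\epsilon2\big(|E|^2+|F|^2\big).
\]
After an integration by parts, the terms in $W$ become
$\int_0^T(-W')(\mathcal E(t)-\mathcal E(0))\,dt$. Consequently $\sup_\Lambda\cR(u;\Lambda)$
is $0$ if $u$ is an admissible solution and $+\infty$ otherwise, and
\[
I:=\inf_u\sup_\Lambda\cL(u;\Lambda)=\inf\{\cS(u):\ u\ \text{is an admissible solution}\}.
\]

\section{Dual formulation of the IVP}
The dual problem is
\[
J:=\sup_\Lambda\cJ(\Lambda),\qquad \cJ(\Lambda):=\inf_u\cL(u;\Lambda),
\]
where $u$ runs over all fields. The functional $\cJ$ is concave, being an infimum of affine
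functions, and $0\le J\le I$. To compute it, set $N=(1-W')\Id-\nabla A-\nabla A^T$ and, for
$G\in\rit^d$,
\[
\eta(G)=\partial_t\theta+\psi+A\cdot G
+\sup_{\xi\in\rit^d}\Big(\xi\cdot(\partial_tA+\nabla\theta+WG)-\frac12N\xi\cdot\xi\Big).
\]
When $N>0$, this supremum is $\frac12N^{-1}b\cdot b$ with $b=\partial_tA+\nabla\theta+WG$.

\begin{Theorem}\label{dual}
We have $\cJ(\Lambda)=BT(\theta,A)-W(0)H_0+\int_QK$, where $K(t,x)$ is the infimum, over
$F\in L^2(\mu;\rit^d)$ and with $E=\int_aF$, of
\[
\frac{\epsilon|E|^2}2+\int_a\Big(m(\psi+A\cdot F)
+\epsilon\Big(B\cdot F+\Sigma(F):\nabla A-\frac{W'|F|^2}2\Big)-M\,\eta(E+F)_+\Big).
\]
Moreover, for every admissible solution $u$ and every multiplier $\Lambda$,
\begin{equation}\label{post}
\int_0^T\Big(\int_{x,a}\min(c,M-c)\,|A+Wv|\Big)^2\frac{dt}{1-W'}
\le\frac{\epsilon d^2}2\big(\cS(u)-\cJ(\Lambda)\big).
\end{equation}
\end{Theorem}

\begin{proof}
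Up to the terms at $t=0$, we have $\cL=\int_Q\ell(t,x;u(t,x,\cdot))$, where $\ell(t,x;\omega)$
is continuous in $(t,x)$ for each triple $\omega$ of functions of $a$. By Lindel\"of's
property, $\inf_\omega\ell$ is the infimum of a countable subfamily. Using fields which take
finitely many values $\omega$, and monotone convergence, we may exchange the infimum and
$\int_Q$. Minimizing in $v$, then in $c\in[0,M]$, gives $\inf_\omega\ell=K$.

To prove \eqref{post}, let $\sigma=\min(c,M-c)$, fix a coordinate $i$ with unit vector
$\mathbf e_i$, and set
\[
X_i(t)=\int_{x,a}\sigma|(A+Wv)_i|,\quad \gamma=\sigma\,\mathrm{sign}(A+Wv)_i,\quad
z(t)=\frac{2X_i(t)\,\mathbf e_i}{\epsilon(1-W'(t))}.
\]
Then $z\in L^2(0,T)$ and $u^\pm=(c\pm\gamma,v,F\pm z)$ are fields. For fixed $v$, $\cL$ is a
polynomial of degree two in $(c,F)$, so
\begin{multline*}
\cJ(\Lambda)\le\frac{\cL(u^+;\Lambda)+\cL(u^-;\Lambda)}2\\
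=\cL(u;\Lambda)+\int_{Q'}\Big(\frac\epsilon2(1-W')|z|^2+\epsilon\Sigma(z):\nabla A
-2\gamma z\cdot(A+Wv)\Big).
\end{multline*}
The term in $\nabla A$ has zero integral, since $z$ does not depend on $x$. As
$\cL(u;\Lambda)\le\cS(u)$, we obtain
$\int_0^TX_i^2/(1-W')\le\frac\epsilon2(\cS(u)-\cJ(\Lambda))$. We sum over $i$ and use
$(\sum X_i)^2\le d\sum X_i^2$.
\end{proof}

\begin{rem}
One cannot take $M=\infty$. At $(c,v,F)=(n^2\gamma,\xi,nz)$, with constant $\xi$ and $z$,
we have $\cL=-2n^3\int_{Q'}\gamma z\cdot(A+W\xi)+O(n^2)$. A finite infimum would force $A=0$
and $W=0$, and $v_0$ would be lost again.
\end{rem}

\section{A ``no duality-gap'' result for all times}
We first recall the classical local theory. For an integer $k>d/2+1$ and $U=(c,v)$, let
$\|U\|_k=\sup_a(\|c\|_{H^k}+\|v\|_{H^{k+1}})$, and write \eqref{mom} as
$\partial_tv+v\cdot\nabla v=E$. Data of finite norm generate a unique maximal solution on some
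interval $[0,T^*)$, which is smooth if the data are. Its norm is unbounded if $T^*<\infty$, and
\begin{equation}\label{tame}
\|U(t)\|_k\le C\|U(0)\|_k\exp\Big(C\int_0^t\big(1+\|c\|_\infty+\|\nabla v\|_\infty\big)\Big).
\end{equation}
If $\bar U$ solves the same equations up to a remainder $r$, then $y=\|U-\bar U\|_k$ satisfies
\begin{equation}\label{stab}
y(t)\le Cy(0)+C\int_0^t\Big(\big(1+\|U\|_k+\|\bar U\|_{k+1}\big)y+\|r\|_k\Big).
\end{equation}
Here $C=C(k,d,\epsilon)$. These facts come from the usual energy method for transport
equations \cite[Chapter 2]{Maj}, applied label by label, because the terms $c\nabla\cdot v$ and
$E$ lose no derivative in this norm. See \cite{BEH} for a systematic study of multi-stream systems.

As in \cite{BM}, the smooth solution carries a superscript: $u^s=(c^s,v^s,F^s)$, where
$F^s=-\nabla\phi^s$ is given by \eqref{partial} and $\int_x\phi^s=0$.

\begin{Theorem}\label{nogap}
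Let $d\ge1$, let $\epsilon,T,M>0$ be arbitrary, and let the data satisfy \eqref{data}. Then
\[
I=J.
\]
More precisely:

\noindent{\rm(i)} If $T<T^*$ and $c^s\le M$ on $Q'$, then $u^s$ is the only admissible solution
and $I=J=\cS(u^s)$. There are explicit multipliers $\Lambda_n$, with $A_n=-W_nv^s$ and
$W_n'\le-1$, such that $J-\cJ(\Lambda_n)=O(1/n)$. Conversely, every multiplier with $W'\le-1$
satisfies, for $0<t_1<T$,
\begin{equation}\label{recover}
\int_0^{t_1}\!\!\int_{x,a}\min(c^s,M-c^s)\,\Big|v^s+\frac AW\Big|
\le d\,\sqrt{\frac{\epsilon\,(J-\cJ(\Lambda))}{T-t_1}}.
\end{equation}

\noindent{\rm(ii)} In all other cases, $I=J=+\infty$.

\noindent In particular, $T<T^*$ if and only if $J$ is finite for some $M$.
\end{Theorem}

\begin{rem}
The convex normalization $W'\le-1$ thus leaves $J$ unchanged in case (i). If $M>\max c^s$, then
along \emph{every} normalized maximizing sequence $-A/W$ tends to $v^s$ in
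$L^1([0,t_1]\times D\times\cA)$ for all $t_1<T$. The linear equations \eqref{cont} and
\eqref{poisson} then give $c^s$ and $E^s$. A wrong choice of $M$ cannot produce a wrong solution:
it is signalled by $J=+\infty$. The proof of (i) uses neither $c_0>0$ nor the symmetry of
$\nabla v_0$.
\end{rem}

\subsection*{Proof of Theorem \ref{nogap}}
We abbreviate $V=v^s$. For any field $u$, we set $w=v-V$, $f=F-F^s$, $e=\int_af$ and
\[
h(t)=\frac12\int_{x,a}\big(c|w|^2+\epsilon|f|^2\big).
\]

\subsubsection*{Step 1: a multiplier which measures the distance to $u^s$}
Let $T'\le T$ with $T'<T^*$, and let $\zeta\ge0$ be smooth on $[0,T]$ and zero on $(T',T]$. Put
\[
\lambda=(d+2)\sup_{t\le T'}\|\nabla V(t)\|_\infty+2\sqrt{M/\epsilon},\qquad
W(t)=\int_t^Te^{\lambda(t'-t)}\zeta(t')\,dt',
\]
so that $-W'-\lambda W=\zeta$. We complete $W$ into $\Lambda^s$ by
\begin{equation}\label{ansatz}
\begin{gathered}
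A=-WV,\qquad\theta=W\Big(\frac{|V|^2}2+\phi^s\Big),\qquad
\psi=-(\partial_t+V\cdot\nabla)(W\phi^s),\\
B=W'F^s+W\Big((\nabla V+\nabla V^T)F^s-(\nabla\cdot V)F^s+\frac m\epsilon V\Big),
\end{gathered}
\end{equation}
all extended by zero to $t>T'$. Since $\nabla F^s$ is symmetric and
$m=c^s+\epsilon\nabla\cdot F^s$,
\[
(B-\nabla\psi)_i=W\Big(\sum_j\partial_j\big(V_iF^s_j-F^s_iV_j\big)
+\frac{c^sV_i}\epsilon-\partial_tF^s_i\Big).
\]
The sum is divergence-free by antisymmetry. The last two terms have divergence
$\epsilon^{-1}(\nabla\cdot(c^sV)+\partial_tc^s)=0$. So $\Lambda^s$ is a multiplier.

We claim that, for every field $u$,
\begin{equation}\label{identity}
\cR(u;\Lambda^s)=-\int_0^TW'h
+\int_{Q'}W\Big(\big(cw\otimes w-\epsilon\Sigma(f)\big):\nabla V-cw\cdot(e+f)\Big).
\end{equation}
Indeed, with $A=-WV$, the coefficient of $c$ in the integrand of $\cR$ is
\[
-\partial_t\theta-v\cdot\nabla\theta-\psi+v\cdot\partial_t(WV)+Wv\otimes v:\nabla V
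-\frac{W'|v|^2}2-Ww\cdot(E+F).
\]
We expand it in $(w,f)$. The term of order zero is
$(\partial_t+V\cdot\nabla)(W|V|^2/2-\theta)-\psi=0$. The term of order one is the scalar
product of $w$ with
\[
-\nabla\theta+W\Big(\partial_tV+V\cdot\nabla V-E^s+\nabla\frac{|V|^2}2-F^s\Big)=0.
\]
The term of order two is $-W'|w|^2/2+Ww\otimes w:\nabla V-Ww\cdot(e+f)$. The part of the
integrand which does not contain $c$ is
\[
m\psi+\epsilon F\cdot B-mWF\cdot V-\epsilon W\Sigma(F):\nabla V-\frac{\epsilon W'|F|^2}2.
\]
Its term of order one in $f$ vanishes by the choice of $B$, and its term of order two is
$-\epsilon W\Sigma(f):\nabla V-\epsilon W'|f|^2/2$. Hence the two sides of \eqref{identity}
differ by a constant. This computation did not use $c\le M$, so we may evaluate the constant
at $u^s$. It is zero, since $u^s$ solves the equations and conserves energy.

Since $c\le M$ and $\|e\|_{L^2_x}\le\|f\|_{L^2_{x,a}}$, we have
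\[
\int_{x,a}c|w||e+f|\le2\sqrt M\,\|\sqrt c\,w\|_{L^2_{x,a}}\|f\|_{L^2_{x,a}}\le2\sqrt{M/\epsilon}\;h.
\]
The term in $\nabla V$ is bounded by $(d+2)\|\nabla V\|_\infty h$. So \eqref{identity} gives
\begin{equation}\label{key}
\cR(u;\Lambda^s)\ge\int_0^{T'}(-W'-\lambda W)h=\int_0^{T'}\zeta h\qquad\text{for every field }u.
\end{equation}
We shall also use the multipliers $\Lambda_\varphi=(0,0,\varphi,\nabla\varphi,0)$, where $\varphi$
is smooth and zero for $t>T'$. By \eqref{partial} for $u^s$,
\begin{equation}\label{phi}
\cR(u;\Lambda_\varphi)=\int_{Q'}\big((c^s-c)\varphi+\epsilon f\cdot\nabla\varphi\big).
\end{equation}

\subsubsection*{Step 2: proof of {\rm(i)}}
Take $T'=T$ and $\zeta=1$, so that $W'\le-1$. An admissible solution has
$\cR(u;\Lambda^s)\le0$, hence $h=0$ by \eqref{key}. Thus $F=F^s$, then $c=c^s$ by
\eqref{partial}, and $cv=c^sV$. Since $u^s$ is admissible, $J\le I=\cS(u^s)$.

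Let $\varphi=|V|^2/2$ and $\Lambda_n=\Lambda_\varphi+n\Lambda^s$, $n\ge1$. For every field $u$,
\[
\cS(u)-\cS(u^s)\ge\int_{Q'}\big(cV\cdot w+(c-c^s)\varphi+\epsilon E^s\cdot f\big).
\]
Adding \eqref{phi} and $n$ times \eqref{key}, we find
\begin{align*}
\cL(u;\Lambda_n)-\cS(u^s)&\ge\int_{Q'}\Big(cV\cdot w+\epsilon f\cdot(E^s+\nabla\varphi)
+\frac n2\big(c|w|^2+\epsilon|f|^2\big)\Big)\\
&\ge-\frac1{2n}\int_{Q'}\big(M|V|^2+\epsilon|E^s+\nabla\varphi|^2\big).
\end{align*}
Therefore $\cJ(\Lambda_n)\ge\cS(u^s)-C/n$, and $I=J$. Finally, for any multiplier with $W'\le-1$,
\[
\int_0^{t_1}\frac{1-W'}{W^2}\le\int_0^{t_1}\frac{-2W'}{W^2}\le\frac2{W(t_1)}\le\frac2{T-t_1},
\]
and \eqref{recover} follows from \eqref{post} by the Cauchy--Schwarz inequality.

\subsubsection*{Step 3: if $T^*<\infty$, then $c^s$ is unbounded}
This step only requires $\|U(0)\|_k<\infty$ for one $k>d/2+1$. We drop the superscript, assume
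that $c$ is bounded on $[0,T^*)$, and let constants depend on this bound, on $\epsilon$, on
$T^*$ and on the data. Set
\[
L(t)=1+\|\nabla v_0\|_\infty^2+\sup_{[0,t]}\|\nabla E\|_\infty.
\]
Along a trajectory of any stream, $Z=\nabla v$ solves $\dot Z+Z^2=\nabla E$, so it remains
symmetric. Fix $t<t'<T^*$. The largest and the smallest eigenvalue of $Z$ are Lipschitz in time,
and both satisfy $\dot g\le L(t')-g^2$ a.e.\ on $[0,t']$. The largest one therefore stays below
$\sqrt{L(t')}$. If the smallest one satisfies $g(t)\le-2\sqrt{L(t')}$, then
$\dot g\le-\frac34g^2$ on $[t,t']$. As $g(t')$ is finite, this forces
$|g(t)|\le\frac4{3(t'-t)}$. Hence
\begin{equation}\label{riccati}
\|\nabla v(t)\|_\infty\le2\sqrt{L(t')}+\frac2{t'-t}\qquad(0\le t<t'<T^*).
\end{equation}
With $\rho=\int_ac$, the logarithmic inequality of Beale, Kato and Majda \cite{BKM} for singular
integrals reads $\|\nabla E\|_\infty\le C(1+\|\rho\|_\infty)\log(2+\|\rho\|_{H^k})$. Together
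with \eqref{tame} and \eqref{riccati}, it gives
\[
L(t)\le C+C\int_0^t\|\nabla v\|_\infty\le\frac12L(t')+C'+C'\log\frac{T^*}{t'-t}.
\]
We apply this to the consecutive times $t_j=\bar t-2^{-j}(\bar t-t)$, where $\bar t=(t+T^*)/2$.
Since $2^{-j}L(t_j)\le2^{-j}L(\bar t)\to0$, we obtain
\[
L(t)\le C'\sum_{j\ge0}2^{-j}\Big(1+\log\frac{2^{j+2}T^*}{T^*-t}\Big)
\le C+C\log\frac{T^*}{T^*-t}.
\]
So $\|\nabla E\|_\infty$ is integrable on $[0,T^*)$. The Jacobian matrix $Y$ of the flow of a
stream solves $\ddot Y=(\nabla E)Y$, so $Y$ and $\dot Y$ are uniformly bounded. Also
$\det Y=c_0/c$ is bounded from below. Thus $\nabla v=\dot YY^{-1}$ is bounded, and so is
$\|U\|_k$ by \eqref{tame}. This contradicts $T^*<\infty$.

\subsubsection*{Final step: proof of {\rm(ii)}}
Suppose we are not in case (i). By continuity if $T<T^*$, and by Step 3 if $T\ge T^*$, there is
$t_1<\min(T,T^*)$ such that $c^s>M$ on a nonempty open subset of $(0,t_1)\times D\times\cA$.
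Choose a smooth $\varphi\ge0$, supported in this set, with
$\kappa:=\int_{Q'}(c^s-M)\varphi>0$. Apply Step 1 with $t_1<T'<\min(T,T^*)$ and $\zeta=1$ on
$[0,t_1]$. By \eqref{key}, \eqref{phi} and $c\le M$, every field satisfies
\[
\cR(u;\Lambda_\varphi+n\Lambda^s)\ge\kappa-\frac\epsilon{2n}\int_{Q'}|\nabla\varphi|^2
\ge\frac\kappa2
\]
for some large $n$ independent of $u$. Since $\cS\ge0$, we get
$\cJ(j(\Lambda_\varphi+n\Lambda^s))\ge j\kappa/2$ for all $j>0$. Hence $I\ge J=+\infty$. \qed

\begin{rem}
The supremum $J$ is approached along a ray, and we do not claim that it is attained. Exact
maximizers appear if one drops the action and maximizes the concave functional
$\inf_u\cR(u;\Lambda)$ under $W'\le-1$. In case (i) this functional is at most
$\cR(u^s;\Lambda)=0$, and it vanishes at \eqref{ansatz} with $\zeta=1$. If $M>\max c^s$, the
proof of \eqref{post}, with $-W'$ in place of $1-W'$, shows that all its maximizers satisfy
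$A=-Wv^s$. For $W=T-t$, this is the formula proposed in \cite{BM}.
\end{rem}

\section{The incompressible case}\label{limit}
We now assume, in addition to \eqref{data}, that
\[
\int_ac_0=1,\qquad\nabla\cdot\int_ac_0v_0=0.
\]
For $\epsilon=0$, the initial acceleration, which is minus the pressure gradient, must then be
$E^*=\Pi\,\nabla\cdot\int_ac_0v_0\otimes v_0$.

\begin{Theorem}\label{jeans}
If $E^*\not\equiv0$, the lifespan of the MEPS is
$T^*=\sqrt\epsilon\,(|\log\epsilon|+O(1))$ as $\epsilon\downarrow0$. Consequently, given $T>0$,
for all small $\epsilon$ and all $M$ we have $I=J=+\infty$.
\end{Theorem}

\subsection*{Proof of Theorem \ref{jeans}}
The mechanism is Jeans' instability, which we follow by Grenier's method of high order
approximate solutions \cite{Gre}. Let $\delta=\sqrt\epsilon$. In the time $\tau=t/\delta$, the
triple $(c,\delta v,\delta^2E)$ solves the MEPS with $\epsilon=1$ and data $(c_0,\delta v_0)$.
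We call it $(c,v,E)$ again, and set $z=\delta e^{\tau/2}$ and $\rho=\int_ac$.

\subsubsection*{Step 1: growth}
Insert $U=(c_0,0)+\sum_{n\ge1}\delta^nU_n$, with $U_n=(c_n,v_n)$, in the equations. We get
$E_n=-\nabla\Delta^{-1}\int_ac_n$ and
\[
\partial_\tau c_n+\nabla\cdot(c_0v_n+g_n)=0,\qquad\partial_\tau v_n+b_n=E_n,
\]
where $g_n=\sum_{0<j<n}c_jv_{n-j}$ and $b_n=\sum_{0<j<n}v_j\cdot\nabla v_{n-j}$. All initial
values vanish, except $v_1(0)=v_0$. With $P_n=\Pi\int_ac_0v_n$, it follows that
\begin{equation}\label{ode}
\partial_\tau E_n=P_n+\Pi\int_ag_n,\qquad\partial_\tau P_n=E_n-\Pi\int_ac_0b_n.
\end{equation}
Thus $E_1=0$, $v_1=v_0$ and $c_1=-\tau\nabla\cdot(c_0v_0)$. Next,
$\partial_\tau^2E_2=E_2-E^*$ with zero data, so
\[
E_2=(1-\cosh\tau)E^*,\qquad v_2=(\tau-\sinh\tau)E^*-\tau v_0\cdot\nabla v_0.
\]
In particular $U_n=O(e^{n\tau/2})$ in every norm $\|\cdot\|_k$ for $n=1,2$. By induction the same
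holds for $n\ge3$, because the growth rate of the homogeneous part of \eqref{ode} is $1<n/2$.

Fix $k>d/2+2$. The series truncated at order $n_0$ solves the equations up to $O(z^{n_0+1})$ for
$z\le1$. As long as $z$ is small (depending on $n_0$) and the error $y$ is at most $1$, the
coefficient of $y$ in \eqref{stab} is bounded by a constant $C_0$ independent of $n_0$. Choose
$n_0\ge2$ with $n_0+1>2C_0$. Gronwall's lemma gives $y=O(z^{n_0+1})$. So, for any small enough
$z_*>0$, the solution exists up to the time $\tau_*=|\log\epsilon|+2\log z_*$ at which $z=z_*$.
This is the lower bound on $T^*$. Moreover, at $\tau_*$,
\[
\rho=1+\frac{z_*^2}2\nabla\cdot E^*+O(z_*^3)+o(1),\qquad v=-\frac{z_*^2}2E^*+O(z_*^3)+o(1)
\]
in $H^k\times H^{k+1}$, uniformly in $a$, as $\delta\to0$. Since $E^*$ is a nonzero gradient,
$\nabla\cdot E^*(x_*)>0$ at some point $x_*$. We fix $z_*$ so small that $\rho\ge1/2$, and that
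$\rho-1$ and $-\nabla\cdot v$ exceed a positive constant at $x_*$, for all small $\delta$.

\subsubsection*{Step 2: collapse}
Suppose that, along a sequence $\delta\to0$, the lifespan minus $\tau_*$ tends to infinity.
The difference $w=v(a)-v(a')$ solves $\partial_\tau w+v(a)\cdot\nabla w+w\cdot\nabla v(a')=0$,
and $\|\nabla v\|_\infty=O(z)$ has a bounded integral on $[0,\tau_*]$. So $w(\tau_*)=O(\delta)$
in $L^\infty$. Along a subsequence, $(\rho,v)(\tau_*)$ therefore converges in $H^{k-1}\times H^k$,
uniformly in $a$, to some $(\bar\rho_0,\bar v_0)\in H^k\times H^{k+1}$ independent of $a$. Let
$(\bar\rho,\bar v)$ be the single-stream solution with these data.

For any solution with symmetric $\nabla v$, the divergence $\vartheta=\nabla\cdot v$ satisfies
along trajectories
\begin{equation}\label{ray}
\dot\vartheta\le-\vartheta^2/d+1-\rho.
\end{equation}
For a single stream we also have $\dot\rho=-\rho\vartheta$. So the inequalities $\bar\rho>1$ and
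$\nabla\cdot\bar v<0$ persist on the trajectory from $x_*$, and \eqref{ray} shows that
$(\bar\rho,\bar v)$ has a finite lifespan, as in \cite{CT}. By Step 3 of the previous proof,
$\bar\rho$ is unbounded. Hence $\min\nabla\cdot\bar v<-2\sqrt d$ at some time $\bar\tau$ before
the blow-up.

Split $\bar\rho$ into streams which all move with $\bar v$ and have initial concentrations
$c(\tau_*)\bar\rho_0/\rho(\tau_*)$. This gives solutions $\bar U$ of the MEPS, uniformly bounded
in $\|\cdot\|_k$ on $[0,\bar\tau]$, with $\|U(\tau_*)-\bar U(0)\|_{k-1}\to0$. By \eqref{stab} at
order $k-1$, we get $\min\nabla\cdot v(\tau_*+\bar\tau)<-2\sqrt d$ for small $\delta$. On the
corresponding trajectory, \eqref{ray} gives $\dot\vartheta\le-\frac3{4d}\vartheta^2$, so $U$ blows
up before $\tau_*+\bar\tau+\sqrt d$. This contradiction proves the upper bound. The last assertion
follows from Theorem \ref{nogap}(ii). \qed

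\subsection*{A direct formulation for $\epsilon=0$}
For curl-free velocities, the relaxed Euler equations are the quadratic system
\begin{equation}\label{E0}
\partial_tc+\nabla\cdot(cv)=0,\qquad\partial_tv+\nabla\Big(\frac{|v|^2}2+p(t,x)\Big)=0,\qquad
\nabla\cdot\int_acv=0.
\end{equation}
As in \cite{B18,ASZ}, we use a quadratic cost, namely
$\mathcal C(U)=\frac12\int_{Q'}(c^2/T+|v|^2)$ for $U=(c,v)\in L^2(Q')$. The test functions are
$\Phi=(\theta,A)$, of class $C^1$ in $(t,x)$, with $\Phi(T)=0$ and $\nabla\cdot\int_aA=0$, and
$\chi(t,x)$, with $\nabla\chi$ continuous. Adding the weak form of \eqref{E0} to $\mathcal C$ gives
\begin{gather*}
\cL_0=BT(\theta,A)+\int_{Q'}\Big(\frac12\mathbf NU\cdot U-U\cdot\partial_t\Phi\Big),\\
\mathbf N=\begin{pmatrix}1/T&-\nabla(\theta+\chi)^T\\
-\nabla(\theta+\chi)&(1-\nabla\cdot A)\Id\end{pmatrix}.
\end{gather*}
Let $I_0=\inf_U\sup_{\Phi,\chi}\cL_0$ and $J_0=\sup_{\Phi,\chi}\inf_U\cL_0$. We denote by
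$\mathcal Y_r$ the Banach algebra of continuous maps from $\cA$ into the space of functions on $D$
normed by $\sum_{j\in\mathbb Z^d}e^{r|j|}|\hat g(j)|$.

\begin{Theorem}\label{euler}
{\rm(i)} Let $U^s\in C([0,T_0];\mathcal Y_r)$, $r>0$, solve \eqref{E0} with data $(c_0,v_0)$. For
small $T$, we have $I_0=J_0=\mathcal C(U^s)$, and $U^s$ is the only minimizer of the primal
problem. The dual problem has a maximizer with $\mathbf N\ge\Id/4$, and every maximizer satisfies
$\mathbf NU^s=\partial_t\Phi$.

\noindent{\rm(ii)} For $d=1$, there is a global smooth solution with $J_0<\mathcal C(U^s)$ for
every $T$, and a global analytic solution with $J_0<\mathcal C(U^s)$ for all large $T$.
\end{Theorem}

\subsection*{Proof of Theorem \ref{euler}}
\subsubsection*{Step 1: proof of {\rm(i)}}
We solve $\partial_t\Phi=\mathbf NU^s$ with $\Phi(T)=0$, that is,
\[
\partial_t\theta=c^s/T-v^s\cdot\nabla(\theta+\chi),\qquad
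\partial_tA=(1-\nabla\cdot A)v^s-c^s\nabla(\theta+\chi),
\]
where we choose $\nabla\chi=\Pi\int_a((1-\nabla\cdot A)v^s-c^s\nabla\theta)$. Since
$\int_ac^s=1$, this choice ensures $\nabla\cdot\int_aA=0$. The system has the form
$\partial_t\Phi=\mathcal P(t)\Phi+\Gamma$, where $\Gamma$ is bounded by $C/T$ in $\mathcal Y_r$,
and the linear map $\mathcal P(t):\mathcal Y_{r'}\to\mathcal Y_{r''}$ has norm at most
$C/(r'-r'')$ for $0<r''<r'\le r$. Cutting $[r/2,r]$ into $n$ equal parts, we bound the $n$-th term
of the Picard series in $\mathcal Y_{r/2}$ by
\[
\frac CT\,\frac{T^{n+1}}{(n+1)!}\Big(\frac{2Cn}r\Big)^n\le C\Big(\frac{2eCT}r\Big)^n.
\]
For small $T$ we obtain a solution which is $O(1)$ in $\mathcal Y_{r/2}$. Then
$\nabla(\theta+\chi)=O(1)$ and, by the equation for $A$, $\nabla\cdot A=O(T)$. So
$\mathbf N\ge\Id/4$ for small $T$, and $U^s$ is the unique minimizer of $\cL_0$ for these test
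functions. Since $\cL_0(U^s)=\mathcal C(U^s)$ for all test functions, the equalities and the
uniqueness follow. For the same reason, $U^s$ minimizes $\cL_0$ for any dual maximizer, which
gives $\mathbf NU^s=\partial_t\Phi$.

\subsubsection*{Step 2: proof of {\rm(ii)}}
Let $d=1$, and let $U^s$ be a smooth solution with $J_0=\mathcal C(U^s)$. Let
$\tilde U=(\tilde c,\tilde v)$ be a smooth solution of the linearization of \eqref{E0} at $U^s$,
with $\int_x\tilde U=0$ and $\int_a\tilde c=0$. For $\sigma\in\rit$,
\[
\cL_0(U^s+\sigma\tilde U)=\mathcal C(U^s)+\sigma\Big(X+\int_{x,a}\Phi(0)\cdot\tilde U(0)\Big)
+\frac{\sigma^2}2\int_{Q'}\mathbf N\tilde U\cdot\tilde U,
\]
where $X=\int_{Q'}(c^s\tilde c/T+v^s\tilde v)$. If $\inf_U\cL_0>-\infty$, then $\mathbf N\ge0$.
As $\int_x\mathrm{tr}\,\mathbf N=1+1/T$, the entries of $\mathbf N$ are then bounded in $L^1_x$ by
a constant depending on $T$ only. This bounds the quadratic term independently of the test
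functions. It also bounds the oscillation in $x$ of $A(0)$ and $(\theta+\chi)(0)$, so that
$|\int_{x,a}\Phi(0)\cdot\tilde U(0)|\le C_T\|\tilde U(0)\|_\infty$. Choosing $\sigma$ small and of
the sign of $-X$, we see that $J_0=\mathcal C(U^s)$ forces
\begin{equation}\label{nec}
|X|\le C_T\|\tilde U(0)\|_\infty.
\end{equation}
Up to a factor $2$, this extends to complex $\tilde U$.

Take four labels $a=(\alpha,\beta)\in\{\pm1\}^2$ of equal weight, and a smooth $g$ with $|g|<1$.
Then $v^s=\alpha$, $c^s=1+\frac{1+\alpha}2\beta g(x-t)$, $p=0$ is a global solution. For
$\kappa\in2\pi\mathbb N$, set
\[
\xi=\alpha e^{\kappa(t+ix)},\qquad\tilde c=-\partial_x(c^s\xi),\qquad
\tilde v=(\partial_t+\alpha\partial_x)\xi.
\]
This solves the linearized system, because $(\partial_t+\alpha\partial_x)c^s=0$, $\int_ac^s\xi=0$,
and $(\partial_t+\alpha\partial_x)\tilde v=2i\kappa^2e^{\kappa(t+ix)}$ is a gradient independent
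of $a$. Since $\int_xc^s\tilde c=-\frac12\int_x(c^s)^2\partial_x\xi$, we find
\[
|X|=\frac{|e^{(1+i)\kappa T}-1|}{4\sqrt2\,T}\,\Big|\int_xg^2e^{i\kappa x}\Big|.
\]
By \eqref{nec}, $\int_xg^2e^{i\kappa x}=O(\kappa e^{-\kappa T})$, so $g^2$ extends holomorphically
to the strip $|\mathrm{Im}\,x|<T$. This is false for every $T$ if $g\not\equiv0$ vanishes on an
interval, and for all large $T$ if $g=1/(3+\cos2\pi x)$. \qed

\end{document}
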